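\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,algorithm,algorithmic,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\diag}{diag}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\pmb{P}}
\newcommand{\size}{\mathfrak{s}}
\allowdisplaybreaks

\title{Perturbed Policy Gradient Methods Find Approximate Nash Equilibria
in Every Controllable Infinite-horizon Linear-quadratic Differential Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
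\maketitle

\begin{abstract}
We study $N$-player general-sum linear-quadratic differential games over an infinite horizon. We prove that independent natural policy gradient, run with a small random perturbation, finds an $\eps$-Nash equilibrium in periodic linear policies whenever the cost weights are positive definite and the players can jointly control the state. No weak coupling, potential structure or stabilizing initial policy is needed. For fixed state dimension, the number of iterations is polynomial in the number of players, the size of the data and $1/\eps$. The proof rests on an entropy estimate, which shows that the perturbation keeps the coupled Riccati equations bounded most of the time on arbitrarily long horizons. An example shows that the perturbation cannot be dropped, however much noise drives the state.
\end{abstract}

\section{Introduction}

Policy gradient methods are attractive in multi-agent control because each agent can run them on its own objective, without knowing what the others want. Linear-quadratic (LQ) games \cite{StarrHo,BasarOlsder} are the standard setting in which to ask whether such learners reach an equilibrium. Over an infinite horizon, global convergence is known for a single agent \cite{Fazel} and, with nested updates, for two-player zero-sum games \cite{ZYB}.

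General-sum games behave differently. Mazumdar, Ratliff, Jordan and Sastry \cite{Mazumdar} found infinite-horizon games in which gradient play avoids a Nash equilibrium even when started next to it. Hambly, Xu and Yang \cite{HXY} proposed that noise can restore convergence, and proved this in discrete time over a finite horizon. Their hypothesis compares the noise covariance with the fourth power of the input norms times a factor exponential in the horizon, so it confines the result to weakly coupled games. Other guarantees also need special structure: homogeneous mean-field interaction in \cite{Roudneshin}, a global stability condition on best responses in \cite{Chu}, and symmetric or nearly symmetric interaction over a finite horizon in \cite{PlankZhang}. This leaves a basic question. Can independent gradient learners find an equilibrium of an infinite-horizon general-sum game under the assumptions that one makes for a single regulator?

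\paragraph{Our Contributions.}
We give a positive answer in continuous time, for approximate equilibria in periodic policies. The players run natural policy gradient simultaneously on one long episode. Each draws a random terminal weight and adds a small private random signal to its own gradient. The learned policies are then repeated forever. Theorem~\ref{thm:main} states that, with high probability, the resulting system is stable and every player's cost is within a factor $1+\eps$ of the best that player could achieve by deviating. This holds both for the long-run average cost with state noise and for the total cost without it. The only hypotheses are positive definite weights and joint controllability. To our knowledge, no earlier guarantee for a learning method in infinite-horizon general-sum LQ games is free of restrictions on how the players interact.

The main difficulty is that finite-horizon equilibria can be useless over an infinite horizon. In Section~\ref{sec:example} we exhibit a controllable game whose equilibrium gains grow exponentially with the horizon, because two players spend ever more effort cancelling each other. The central estimate, Theorem~\ref{thm:occupation}, shows that arbitrarily small noise in the gains rules out such growth in every controllable game.

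\paragraph{Comparison to the Literature on General-sum LQ Games.}
Our approach differs from earlier ones in three respects.
\begin{itemize}
\item {\bf Where the noise enters.} Additive state noise does not appear in the natural gradient (Lemma~\ref{lem:cost}), so it cannot change the exact iteration. We perturb the feedback gains instead, as is done for exploration in \cite{Plappert}. In this form, the principle of \cite{HXY} that noise leads to equilibrium holds with no condition on the coupling.
\item {\bf Periodic policies.} Finite-horizon approximations are studied in \cite{ZhangBasar} for one agent and in \cite{Huang,SHK,SHNK} for discrete-time games. For games, the Riccati recursion need not converge, and its cycles give periodic equilibria \cite{SHK}. We require neither convergence nor a cycle. A related advantage of nonstationary over stationary policies appears for finite stochastic games in \cite{DGZ}.
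\item {\bf Well-posedness.} Classical existence results for the coupled Riccati equations impose stability, smallness or comparison conditions \cite{PMC,FJA}. We do not assume that an exact equilibrium exists or is unique.
\end{itemize}
Two general ideas are borrowed. Bounding the information retained by a random flow in terms of its volume contraction goes back to the work on Lyapunov exponents in \cite{Furstenberg,Baxendale,BBP}. Passing from actuated to unactuated directions through mixed terms is the method of hypocoercivity \cite{Villani}. We prove the forms that we need.

\paragraph{Organization and Notation.}
We write $|Z|$ for the Frobenius norm of a matrix, $\|Z\|$ for its spectral norm, $\preceq$ for the semidefinite order, and $\Leb$ for Lebesgue measure. Section~\ref{sec:setup} defines the game. Section~\ref{sec:npg} states the algorithm and the main theorem and then gives the proof. Section~\ref{sec:example} contains the example.

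\section{N-player General-Sum Linear-quadratic Differential Games}\label{sec:setup}

\subsection{Problem Set-up}
The state $X_t\in\RR^d$ follows
\[
dX_t=\Big(AX_t+\sum_{i=1}^NB_iu^i_t\Big)dt+d\mathcal W_t,\qquad \EE|X_0|^2<\infty,
\]
where $u^i_t\in\RR^{k_i}$ and $\mathcal W$ is a Brownian motion with covariance $W\succeq0$. Player $i$ has running cost $r_i(x,u^i)=x^\top Q_ix+(u^i)^\top R_iu^i$. Put $m=\sum_ik_i$ and $B=[B_1,\dots,B_N]\in\RR^{d\times m}$.

\begin{Assumption}[Positive Weights]\label{ass:cost}
All $Q_i$ and $R_i$ are symmetric and positive definite.
\end{Assumption}

\begin{Assumption}[Joint Controllability]\label{ass:ctrl}
Every $B_i$ is nonzero, and $\mathcal C=[B,AB,\dots,A^{d-1}B]$ has rank $d$.
\end{Assumption}

No individual player needs to be able to stabilize the system, and the ranges of the $B_i$ may overlap. Each player may rescale its own control, so we take $R_i=I$ from now on. Let $q\in(0,1]$ satisfy $Q_i\succeq qI$ for all $i$, and define the \emph{size} of the game by
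\[
\size=2+m+\|A\|+\|B\|+\max_i\|Q_i\|+q^{-1}+\max_i|B_i|^{-1}+\|\mathcal C^+\|,
\]
where $\mathcal C^+$ is the pseudo-inverse. Throughout Sections~\ref{sec:setup} and \ref{sec:npg}, the letters $C$ and $c$ denote positive constants, changing from line to line, such that $C$ and $1/c$ are at most a power of $\size$ whose exponent depends only on $d$. The symbols $\lesssim$ and $O(\cdot)$ hide such constants.

A \emph{policy profile} with horizon $T$ is a bounded measurable map $K:[0,T]\to\RR^{m\times d}$ with row blocks $K_i$. Its argument $s$ is the time remaining in the episode, and a prime denotes $d/ds$. The profile is played periodically:
\[
u^i_t=-K_i\big((k+1)T-t\big)X_t,\qquad kT\le t<(k+1)T,\quad k=0,1,\dots.
\]
A deviating player may use any progressively measurable control with $\EE\int_0^t|u^i|^2<\infty$ for all $t$, including nonlinear and history-dependent ones. The other players keep their feedback policies. We consider the average cost and, when $W=0$ and $X_0=x$, the total cost:
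\[
J_i=\limsup_{t\to\infty}\frac1t\,\EE\int_0^tr_i(X_\tau,u^i_\tau)\,d\tau,
\qquad
J_i^{\rm tot}=\EE\int_0^\infty r_i(X_\tau,u^i_\tau)\,d\tau .
\]

\begin{Definition}[Approximate Nash Equilibrium]\label{def:nash}
A profile $K$ is an \emph{$\eps$-Nash equilibrium} if its periodic closed loop is exponentially stable and, for every player $i$ and every deviation $u^i$,
\[
J_i(K)\le(1+\eps)J_i(u^i,K_{-i}),\qquad J_i^{\rm tot}(K)\le(1+\eps)J_i^{\rm tot}(u^i,K_{-i}).
\]
The first inequality is required for every $W$ and $X_0$, and the second for every $x$.
\end{Definition}

Given terminal weights $H_i$, define the \emph{value matrices} $P_i$ of $K$ and the matrices $E_i$ by
\begin{equation}\label{eq:lyap}
P_i'=F^\top P_i+P_iF+Q_i+K_i^\top K_i,\quad P_i(0)=H_i,\qquad F=A-BK,\qquad E_i=K_i-B_i^\top P_i .
\end{equation}

\begin{Lemma}[Cost Identity]\label{lem:cost}
If player $i$ uses $u^i$ and the others follow $K$, then for $0\le t\le T$,
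\begin{multline}\label{eq:cost}
\EE\Big[\int_0^tr_i\,d\tau+X_t^\top P_i(T-t)X_t\Big]
=\EE\big[X_0^\top P_i(T)X_0\big]+\int_{T-t}^T\Tr(WP_i)\,ds\\
+\EE\int_0^t\big(|u^i_\tau+B_i^\top P_iX_\tau|^2-|E_iX_\tau|^2\big)\,d\tau,
\end{multline}
where the matrices in the last integral are evaluated at $T-\tau$. In particular, the gradient in $K_i(s)$ of the episode cost $\EE[\int_0^Tr_i\,dt+X_T^\top H_iX_T]$ is $2E_i(s)\,\EE[X_{T-s}X_{T-s}^\top]$.
\end{Lemma}

\begin{proof}
The drift of $X$ is $FX+B_i(u^i+K_iX)$. By It\^o's formula and \eqref{eq:lyap}, the drift of $X^\top P_iX$ plus $r_i$ equals
\[
\Tr(WP_i)+|u^i|^2-|K_iX|^2+2(B_i^\top P_iX)^\top(u^i+K_iX).
\]
Completing the squares gives \eqref{eq:cost}. For the gradient, take $t=T$, let $u^i$ be a perturbed linear feedback, and keep the first-order term.
\end{proof}

Thus $E_i$ is, up to a factor $2$, the natural policy gradient of player $i$, as in \cite{Fazel,HXY,GRZ}. It does not depend on $W$.

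\section{The Perturbed Natural Policy Gradient Method}\label{sec:npg}

\paragraph{The Perturbation.}
A \emph{sign process of rate $\nu$} starts at a uniform sign in $\{-1,1\}$, and is replaced by an independent uniform sign at each point of a Poisson process of rate $\nu$. Given $\sigma\in(0,1]$ and an integer $\ell^*\ge1$, let
\begin{equation}\label{eq:noise}
\Delta(s)=\frac{\sigma}{\sqrt{md}}\sum_{\ell=1}^{\ell^*}2^{-\ell}\,\Xi_\ell(s)\in\RR^{m\times d},
\end{equation}
where the entries of $\Xi_\ell$ are sign processes of rate $2^{20\ell}$, all independent. Then $|\Delta(s)|\le\sigma$. The row block $\Delta_i$ belongs to player $i$. Let $\Pi_\kappa$ be the projection onto the Frobenius ball of radius $\kappa$.

\begin{algorithm}[H]
\caption{\textbf{Perturbed Natural Policy Gradient Method}}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input}: accuracy $\eps$, length $T_0$, number of scales $\ell^*$, radius $\kappa$, step size $\eta\in(0,1]$, and initial policies on $[0,2T_0]$ with $|K_i^{(0)}|\le\kappa$.
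\STATE Draw a common horizon $T$ uniformly from $[T_0,2T_0]$.
\STATE Each player $i$ independently draws $H_i$ uniformly from the symmetric matrices with $I\preceq H_i\preceq2I$, and draws $\Delta_i$ as in \eqref{eq:noise} with $\sigma=\sqrt{q\eps/32}$. These draws stay fixed.
\FOR{$n=0,1,2,\dots$}
\STATE Each player $i$ evaluates its own natural gradient $E_i^{(n)}$ at $K^{(n)}$ and sets
\[
K_i^{(n+1)}(s)=\Pi_\kappa\Big(K_i^{(n)}(s)-\eta\big(E_i^{(n)}(s)-\Delta_i(s)\big)\Big),\qquad 0\le s\le T.
\]
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{Theorem}[Global Convergence to an Approximate Nash Equilibrium]\label{thm:main}
There is an exponent $p$, depending only on $d$, with the following property. Let Assumptions~\ref{ass:cost} and \ref{ass:ctrl} hold, let $\eps,\delta\in(0,1)$, and choose
\[
T_0\ge\Big(\frac{\size}{\eps\delta}\Big)^p,\qquad \kappa\ge T_0^p,\qquad 2^{\ell^*}\ge T_0^p .
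\]
Then with probability at least $1-\delta$, for all initial policies and all $n\ge\kappa T_0^2/\eta$, the profile $K^{(n)}$ of Algorithm~\ref{alg} is an $\eps$-Nash equilibrium.
\end{Theorem}

\begin{Remark}[Scope]{\rm
With $\eta=1$ and the smallest admissible parameters, the period, the gains, the expected number of jumps of $\Delta$ and the number of iterations are all polynomial in $\size/(\eps\delta)$. The exponent does not depend on $N$, but the one we obtain is exponential in $d$. As in the main theorem of \cite{HXY}, gradients are exact, and we do not prove a sample complexity bound. Continuous time is used in an essential way: with a fixed time step the one-stage equilibrium equations can be singular, and our proof does not cover that case. We make no claim about stationary policies.}
\end{Remark}

When the projection is inactive, a fixed point of the update satisfies $E=\Delta$. Its value matrices $\bP=(P_1,\dots,P_N)$ therefore solve \eqref{eq:lyap} with $K=G+\Delta$, where $G$ has row blocks $G_i=B_i^\top P_i$. Writing $F_0=A-BG$, we obtain the \emph{perturbed Riccati system}
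\begin{equation}\label{eq:ric}
P_i'=F_0^\top P_i+P_iF_0+Q_i+G_i^\top G_i+\Delta_i^\top\Delta_i-\sum_{j\ne i}\big(\Delta_j^\top B_j^\top P_i+P_iB_j\Delta_j\big),\qquad P_i(0)=H_i .
\end{equation}
This system does not involve $T$. We write
\[
P=\sum_iP_i,\qquad g=\sum_i\Tr(B_i^\top P_iB_i)=\Tr(GB).
\]
Theorem~\ref{thm:main} is a consequence of the following estimate.

\begin{Theorem}[Horizon-free Bound for the Perturbed Riccati System]\label{thm:occupation}
Let Assumptions~\ref{ass:cost} and \ref{ass:ctrl} hold. Let the $H_i$ be drawn as in Algorithm~\ref{alg}, and let $\Delta$ be given independently by \eqref{eq:noise}, with any $\sigma\in(0,1]$. Put $\alpha=2^{1-d}/(24d)$. There is a level $\bar\lambda=c\,2^{24\ell^*}$ such that, for all $S\ge1$ and $\lambda\ge1$,
\[
\EE\,\Leb\big\{s\le S:\ \lambda<\|P(s)\|\le\bar\lambda\big\}\le C\sigma^{-1}\lambda^{-\alpha}S .
\]
\end{Theorem}

The idea is as follows. A determinant inequality bounds the time average of $g$. It says nothing about the cross terms $B_j^\top P_iB_j$, which measure how much player $j$'s input can cost player $i$. However, the flow \eqref{eq:ric} contracts volume only at rate $O(1+g)$, so $\bP(s)$ can carry very little information about the current value of a rapidly refreshed sign. If a cross term were large, that sign would move $\bP$ in a detectable way. Hence the cross terms are rarely large, and controllability extends the bound to all of $P$.

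\subsection{Regularity of the Riccati Flow}

\begin{Lemma}[Determinant Inequality]\label{lem:det}
Let $\Delta$ be measurable with $|\Delta|\le1$, and let $I\preceq H_i\preceq2I$. Then \eqref{eq:ric} has a unique solution on $[0,\infty)$, with $P_i\succ0$ and $P\succeq cI$. For a constant $1\le C_0\lesssim1$,
\begin{equation}\label{eq:det}
(\log\det P)'\le C_0-g/2 .
\end{equation}
Consequently $\|P(s)\|\le Ce^{Cs}$, and $\int_0^S(1+g)\,ds\lesssim S$ for $S\ge1$. Moreover, if $s,\lambda\ge1$ and $\|P(s)\|\le\lambda$, then $P_i(s)\succeq(c/\lambda)I$ for every $i$.
\end{Lemma}

\begin{proof}
While the solution exists, \eqref{eq:lyap} gives $P_i\succ0$. With $Q=\sum_iQ_i$,
\begin{equation}\label{eq:sum}
P'=F^\top P+PF+Q+K^\top K\succeq A^\top P+PA+Q-PBB^\top P .
\end{equation}
The least eigenvalue $\mu$ of $P$ thus satisfies $\mu'\ge q-2\|A\|\mu-\|B\|^2\mu^2$ almost everywhere. As $\mu(0)\ge1$, it stays above some $c$.

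Since $P^{-1}\preceq P_i^{-1}$, we have $\Tr(GP^{-1}G^\top)\le g$, and hence $\Tr(KP^{-1}K^\top)\le\frac32g+C$. Also $\Tr F=-g+O(1)$. Therefore
\[
(\log\det P)'=2\Tr F+\Tr(P^{-1}Q)+\Tr(KP^{-1}K^\top)\le C_0-g/2 .
\]
Together with $c\|P\|\le\det P$ and $\det P\ge c$, this gives global existence and the two consequences.

Finally, $\|P'\|\lesssim\|P\|^2$. If $\|P(s)\|\le\lambda$, then $\|P\|\le2\lambda$ and $\|F\|\lesssim\lambda$ on $[s-c/\lambda,s]$. A noise-free trajectory started from $x$ with time $s$ remaining then has norm at least $|x|/2$ for a time $c/\lambda$. Its state cost alone gives $x^\top P_i(s)x\ge c|x|^2/\lambda$.
\end{proof}

We next examine the flow at a single scale. Fix $\ell\le\ell^*$ and put
\[
z=2^\ell,\qquad\Lambda=z^{12},\qquad M=z^8,\qquad\nu=z^{20}.
\]
For $V,\widetilde V\in\RR^{d\times m}$ with column blocks $V_i,\widetilde V_i\in\RR^{d\times k_i}$, define two inner products,
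\[
\langle V,\widetilde V\rangle_P=\Tr(V^\top P\widetilde V),\qquad
\langle V,\widetilde V\rangle_*=\sum_i\Tr(V_i^\top P_i\widetilde V_i).
\]
Note that $\|V\|_*\le\|V\|_P$, $\langle B,V\rangle_*=\Tr(GV)$ and $\|B\|_*^2=g$. We also set
\begin{gather*}
a_k=\Lambda^{-2k-2}\|A^kB\|_P^2,\qquad\rho=\sum_{k=0}^{d-1}a_k,\qquad\chi=(1-\rho)_+^2,\\
\gamma=\sqrt{1+g},\qquad w=(M+g)^{-1/2},\qquad Y=F_0B=AB-BGB .
\end{gather*}
The cut-off $\chi$ is a $C^1$ function of $\bP$ supported in $\{\rho\le1\}$. We will use $w\gamma\le1$ repeatedly.

\begin{Lemma}[Pointwise Estimates]\label{lem:point}
At any point of a solution where $\rho\le1$, we have $\gamma\lesssim\Lambda$ and $\|A^kB\|_P\lesssim\Lambda^{k+1}$ for $0\le k\le d+1$. Furthermore, for any value of $\Delta$ with $|\Delta|\le1$ and any constant matrices $V,\widetilde V$, derivatives along \eqref{eq:ric} satisfy
\begin{align}
\langle V,\widetilde V\rangle_P'&=\langle AV,\widetilde V\rangle_P+\langle V,A\widetilde V\rangle_P+O\big(\Lambda\gamma\|V\|_P\|\widetilde V\|_P\big),\label{eq:p1}\\
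\Tr(G'V)&=\langle Y,V\rangle_*+O\big(\gamma\|AV\|_P+\Lambda\gamma^2\|V\|_P\big),\label{eq:p2}\\
g'&=2\langle B,Y\rangle_*+O(\Lambda\gamma^3),\label{eq:p3}\\
|\chi'|&\lesssim\Lambda\gamma\sqrt\chi.\label{eq:p4}
\end{align}
\end{Lemma}

\begin{proof}
We have $g\le\|B\|_P^2\le\Lambda^2$. The bound on $A^kB$ is immediate for $k<d$. For $k\in\{d,d+1\}$ it follows from $A^kB=\mathcal C\,\mathcal C^+A^kB$.

Since $P\succeq cI$, we have $|V|\lesssim\|V\|_P$. The inequality $|G_iV|\le|P_i^{1/2}B_i|\,|P_i^{1/2}V|$ then yields
\begin{equation}\label{eq:basic}
|GV|\le\sqrt g\,\|V\|_P,\qquad|KV|\lesssim\gamma\|V\|_P,\qquad\|(F-A)V\|_P\lesssim\Lambda\gamma\|V\|_P .
\end{equation}
Inserting these bounds in the equality in \eqref{eq:sum}, and using $\gamma\lesssim\Lambda$, proves \eqref{eq:p1}. Taking $V=\widetilde V=A^kB$ gives $|a_k'|\lesssim\Lambda\gamma$ for $k<d$, and hence \eqref{eq:p4}.

By \eqref{eq:lyap},
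\[
\Tr(G'V)=\langle FB,V\rangle_*+\langle B,FV\rangle_*+\sum_i\Tr\big(B_i^\top(Q_i+K_i^\top K_i)V_i\big).
\]
Here $FB=Y-B\Delta B$, with $\|B\Delta B\|_*\lesssim\Lambda$, and $|K_iB_i|\lesssim\gamma^2$. By \eqref{eq:basic}, the second term is $O(\gamma\|AV\|_P+\Lambda\gamma^2\|V\|_P)$ and the third is $O(\gamma^3\|V\|_P)$. This proves \eqref{eq:p2}. When $V=B$, the first two terms both equal $\langle B,Y\rangle_*+O(\Lambda\gamma)$ and the third is $O(\gamma^4)$, which proves \eqref{eq:p3}.
\end{proof}

The direct bound $\|Y\|_*\lesssim\Lambda^2\gamma$ is just too weak for our purposes. The next lemma improves it on average. The reason is that $g$ is nearly convex in time, with second derivative of order $\|Y\|_*^2$.

\begin{Lemma}[Almost Convexity]\label{lem:convex}
Every solution in Lemma~\ref{lem:det} satisfies $\int_0^S\chi w\|Y\|_*^2\,ds\lesssim\Lambda^3S$ for $S\ge1$.
\end{Lemma}

\begin{proof}
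We work on $\{\rho\le1\}$. Put
\[
\phi=\langle B,Y\rangle_*,\qquad\psi=\phi+\langle B,AB\rangle_*=2\Tr(GAB)-\Tr(GBGB).
\]
Since $|GB|\le\gamma\Lambda$, we have $|\psi|\lesssim\Lambda^2\gamma^2$, $\|Y\|_P\lesssim\Lambda^2\gamma$ and $\|AY\|_P\lesssim\Lambda^3\gamma$. Differentiating $\psi$, and applying \eqref{eq:p2} with $V$ equal to the current value of $Y$, gives
\[
\psi'=2\Tr(G'Y)=2\|Y\|_*^2+O(\Lambda^3\gamma^3).
\]
As $w'=-\frac12w^3g'$, equation \eqref{eq:p3} now yields
\[
(w\psi)'=2w\|Y\|_*^2-w^3\phi\psi+O(\Lambda^3\gamma^2).
\]
By the Cauchy--Schwarz inequality,
\[
\phi\psi\le g\|Y\|_*^2+g\|Y\|_*\|AB\|_*\le\tfrac32g\|Y\|_*^2+\tfrac12g\|AB\|_*^2 .
\]
Now $w^3g\le w$, while $w^3g\|AB\|_*^2\lesssim M^{-3/2}\Lambda^4\gamma^2=\Lambda^3\gamma^2$. By \eqref{eq:p4}, also $|\chi'w\psi|\lesssim\Lambda^3\gamma^2$. Therefore
\[
(\chi w\psi)'\ge\tfrac12\chi w\|Y\|_*^2-C\Lambda^3\gamma^2 ,
\]
and this holds trivially where $\rho>1$. Integrate, using $|\chi w\psi|\lesssim\Lambda^3$ and $\int_0^S\gamma^2\,ds\lesssim S$.
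\end{proof}

\subsection{Perturbation Analysis of the Value Matrices}

We now take $H$ and $\Delta$ random, as in Theorem~\ref{thm:occupation}, and keep the scale $\ell$ fixed. For a fixed $S\ge1$, write
\[
\overline{f}=\frac1S\,\EE\int_0^Sf(s)\,ds .
\]
Lemma~\ref{lem:det} gives $\overline{\gamma^2}\lesssim1$, and shows that all the quantities below are bounded on $[0,S]$.

Choose one entry $\xi$ of $\Xi_\ell$, and let $j$ be the player who owns it. Then
\[
\Delta=\Delta^0+\varsigma\,\xi Z,\qquad\varsigma=\frac{\sigma}{z\sqrt{md}},
\]
where $Z$ has a $1$ in the chosen entry and zeros elsewhere, and $\xi$, $\Delta^0$ and $H$ are independent. Let $\widehat\xi(s)=\EE[\xi(s)\mid\bP(s),\Delta^0]$, where the conditioning includes the whole path of $\Delta^0$.

\begin{Lemma}[Information Bound]\label{lem:info}
We have $\overline{\widehat\xi^{\,2}}\lesssim1/\nu$.
\end{Lemma}

\begin{proof}
View $\bP$ as a point of a Euclidean space of dimension $Nd(d+1)/2$. The derivative of the $i$-th equation of \eqref{eq:ric} with respect to $P_i$ is the map
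\[
V\mapsto(F+B_i\Delta_i)^\top V+V(F+B_i\Delta_i).
\]
Its trace on symmetric matrices is $(d+1)\Tr(F+B_i\Delta_i)$. The divergence of the vector field therefore satisfies $\operatorname{div}\ge-C(1+g)$.

Condition on $\Delta^0$ and on the refresh times $0=s_0<s_1<\cdots$ of $\xi$. Under this conditional law, denote differential entropy by $h$. The value $\xi_k$ of $\xi$ on $[s_k,s_{k+1})$ is a uniform sign independent of $\bP(s_k)$. For $s\in(s_k,s_{k+1}]$, let $\iota(s)$ be the mutual information between $\xi_k$ and $\bP(s)$.

For each value of $\xi_k$, the solution map from time $s_k$ to time $s$ is a $C^1$ diffeomorphism onto its image. By Liouville's formula, its log-Jacobian is the integral of the divergence. By induction, $\bP(s)$ has a bounded density with bounded support, so its entropy is finite. The change of variables formula gives
\[
h(\bP(s))=h(\bP(s)\mid\xi_k)+\iota(s)=h(\bP(s_k))+\EE\int_{s_k}^s\operatorname{div}\,d\tau+\iota(s).
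\]
Sum this identity over the intervals up to time $S$, and use $\iota\ge0$ on the last one. We obtain
\[
\sum_{0<s_k\le S}\iota(s_k)\le h(\bP(S))-h(\bP(0))+C\,\EE\int_0^S(1+g)\,ds\lesssim S .
\]
For the last bound, $h(\bP(0))\ge-C$ by the choice of $H$, and $h(\bP(S))\lesssim S$ because $\bP(S)$ lies in a ball of radius $Ce^{CS}$.

Now remove the conditioning. The quantity $\iota(s)$ depends only on $\Delta^0$ and on the refresh times strictly before $s$. By the compensation formula for a Poisson process, the expectation of the sum is $\nu\,\EE\int_0^S\iota(s)\,ds$. Thus $\overline{\iota}\lesssim1/\nu$.

By Pinsker's inequality, a sign with mean $\mu$ has relative entropy at least $\mu^2/2$ with respect to the uniform sign. Apply this to the law of $\xi(s)$ given $\bP(s)$, $\Delta^0$ and the refresh times. Jensen's inequality then gives $\EE\,\widehat\xi(s)^2\le2\,\EE\,\iota(s)$, which completes the proof.
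\end{proof}

Let $\Theta$ be a $C^1$ function of $\bP$. Denote by $\Theta'_\pm$ its derivative at $\bP(s)$ along \eqref{eq:ric} when $\xi(s)$ is replaced by $\pm1$, and put
\[
D\Theta=\tfrac12(\Theta'_+-\Theta'_-).
\]
These are functions of $\bP(s)$ and $\Delta^0(s)$, and $D$ obeys the product and chain rules.

\begin{Lemma}[Response to the Noise]\label{lem:response}
With the supremum taken along solutions,
\[
\overline{D\Theta}\lesssim\sup|\Theta|+\Big(\nu\,\overline{\Theta^2}\Big)^{1/2}+\Big(\nu^{-1}\,\overline{(\Theta'_+)^2+(\Theta'_-)^2}\Big)^{1/2}.
\]
\end{Lemma}

\begin{proof}
The process $\xi(s)+\nu\int_0^s\xi\,d\tau$ is a martingale for the filtration generated by $H$, the path of $\Delta^0$ and the past of $\xi$. The process $\Theta(\bP(s))$ is adapted and absolutely continuous. Hence
\[
\EE\big[\xi\Theta\big]_0^S=\EE\int_0^S(\xi\Theta'-\nu\xi\Theta)\,ds .
\]
Since $\xi\Theta'=D\Theta+\frac12\xi(\Theta'_++\Theta'_-)$, conditioning on $\bP(s)$ and $\Delta^0$ gives
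\[
\overline{D\Theta}=\frac1S\,\EE\big[\xi\Theta\big]_0^S+\overline{\widehat\xi\,\big(\nu\Theta-\tfrac12(\Theta'_++\Theta'_-)\big)} .
\]
Apply the Cauchy--Schwarz inequality and Lemma~\ref{lem:info}.
\end{proof}

\begin{Lemma}[Bound in the Actuated Directions]\label{lem:actuated}
We have $\overline{\chi a_0}\lesssim1/(\sigma z)$.
\end{Lemma}

\begin{proof}
Let $U\in\RR^{d\times m}$ have blocks $U_i=BZB_i$ for $i\ne j$, and $U_j=0$. Put
\[
f=\langle B,U\rangle_*=\Tr(GU),\qquad\Theta=-\chi wf .
\]
On $\{\rho\le1\}$, where all pointwise estimates below are made, we have $\|U\|_P\lesssim\Lambda$, $\|AU\|_P\lesssim\Lambda^2$ and $|f|\le\sqrt g\,\|U\|_*$.

\medskip\noindent{\it Step 1: The response of $\Theta$.}
From \eqref{eq:ric}, $DP_i=-\varsigma\big((BZ)^\top P_i+P_iBZ\big)$ for $i\ne j$, while $|DP_j|\lesssim\varsigma$. It follows that
\begin{gather*}
Df=-\varsigma\|U\|_*^2-\varsigma\langle B,BZU\rangle_*=-\varsigma\|U\|_*^2+O(\varsigma\Lambda\gamma),\qquad
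Dg=-2\varsigma f+O(\varsigma),\\
|Da_k|\lesssim\varsigma\Lambda^{-2k-2}\big(\|A^kB\|_P\|B\|_P+1\big)\lesssim\varsigma\qquad(k<d).
\end{gather*}
Using $Dw=-\frac12w^3Dg$ and $f^2\le g\|U\|_*^2$, we obtain
\begin{equation}\label{eq:DTheta}
D\Theta=\varsigma\chi\big(w\|U\|_*^2-w^3f^2\big)+O(\varsigma\Lambda)\ge\varsigma\chi Mw^3\|U\|_*^2-C\varsigma\Lambda .
\end{equation}

\noindent{\it Step 2: The size of $\Theta$ and its derivatives.}
We have $|\Theta|\lesssim\Lambda w\gamma$. Hence $\sup|\Theta|\lesssim z^{12}$ and $\overline{\Theta^2}\lesssim\Lambda^2/M=z^{16}$. By Lemma~\ref{lem:point}, for either value of the sign,
\[
|f'|\lesssim\Lambda\|Y\|_*+\Lambda^2\gamma^2,\qquad|g'|\lesssim\gamma\|Y\|_*+\Lambda\gamma^3,\qquad|\chi'|\lesssim\Lambda\gamma .
\]
Therefore $|\Theta'_\pm|\lesssim\Lambda\chi w\|Y\|_*+\Lambda^2\gamma$. Since $w\le M^{-1/2}$, Lemma~\ref{lem:convex} gives
\[
\overline{(\Theta'_\pm)^2}\lesssim\Lambda^2M^{-1/2}\Lambda^3+\Lambda^4\lesssim z^{56}.
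\]
With $\nu=z^{20}$, Lemma~\ref{lem:response} now yields $\overline{D\Theta}\lesssim z^{18}$.

\medskip\noindent{\it Step 3: Summing over the entries.}
On $\{g\le M\}$ we have $Mw^3\ge z^{-4}/3$. So \eqref{eq:DTheta} implies
\[
\overline{\chi\mathbf 1_{\{g\le M\}}\|U\|_*^2}\lesssim z^{22}/\varsigma\lesssim z^{23}/\sigma .
\]
This holds for every entry of $\Xi_\ell$. The matrix $BZB_i$ is the product of a column of $B_j$ and a row of $B_i$. Hence the sum of $\|U\|_*^2$ over all $md$ entries is
\[
\sum_j\sum_{i\ne j}|B_i|^2\Tr(B_j^\top P_iB_j)\ge c\,(\Lambda^2a_0-g).
\]
As $\Lambda^2=z^{24}$ and $\overline g\lesssim1$, we conclude that $\overline{\chi\mathbf 1_{\{g\le M\}}a_0}\lesssim1/(\sigma z)$. Finally $\chi a_0\le1$, so the set $\{g>M\}$ contributes at most $\overline g/M\lesssim z^{-8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:occupation}]
We first pass from $B$ to its images under $A$. For $0\le k\le d-2$ put
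\[
b_k=\Lambda^{-2k-4}\langle A^kB,A^{k+1}B\rangle_P .
\]
On $\{\rho\le1\}$ we have $|b_k|\le\sqrt{a_k}/\Lambda$, and \eqref{eq:p1} gives $b_k'=a_{k+1}+O(\gamma\sqrt{a_k})$. By \eqref{eq:p4},
\[
(\chi b_k)'=\chi a_{k+1}+O\big(\gamma\sqrt{\chi a_k}\big).
\]
Averaging gives $\overline{\chi a_{k+1}}\lesssim\Lambda^{-1}+(\overline{\chi a_k})^{1/2}$. Starting from Lemma~\ref{lem:actuated}, induction yields $\overline{\chi a_k}\lesssim\sigma^{-1}z^{-2^{-k}}$ for $k<d$. Showing the dependence on $\ell$, we have proved
\begin{equation}\label{eq:level}
\overline{\chi_\ell\rho_\ell}\lesssim\sigma^{-1}2^{-24d\alpha\ell},\qquad1\le\ell\le\ell^* .
\end{equation}

Controllability gives $\Tr(\mathcal C^\top P\mathcal C)\ge c\|P\|$. Therefore
\[
c\,2^{-24d\ell}\|P\|\le\rho_\ell\le C\,2^{-24\ell}\|P\|,\qquad\rho_\ell\ge2^{-24d}\rho_{\ell-1}.
\]
Choose $\bar\lambda=c\,2^{24\ell^*}$ so that $\|P\|\le\bar\lambda$ implies $\rho_{\ell^*}\le1/2$. Suppose $\lambda<\|P\|\le\bar\lambda$, and let $\ell\ge1$ be the least index with $\rho_\ell\le1/2$. Then $2^{24d\ell}\ge c\lambda$. We may assume $\lambda\ge C$, since otherwise the theorem is trivial. Then $\ell\ge2$, so $\rho_\ell>2^{-24d-1}$ and $\chi_\ell\rho_\ell\ge c$. Hence
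\[
\mathbf 1_{\{\lambda<\|P\|\le\bar\lambda\}}\lesssim\sum_{\ell\le\ell^*:\ 2^{24d\ell}\ge c\lambda}\chi_\ell\rho_\ell .
\]
Average this inequality and sum the geometric series \eqref{eq:level}.
\end{proof}

\subsection{Convergence and Complexity Analysis}

Put $\beta=1+2d/\alpha$. For $L\ge1$, we call $\bP$ \emph{$L$-regular} on $[0,T]$ if
\begin{enumerate}
\item[(a)] $\|P(s)\|\le(L(1+s))^\beta$ for $0\le s\le T$;
\item[(b)] $\Leb\{s\le S:\|P(s)\|\le L\sqrt S\}\ge S/4$ for $1\le S\le T$;
\item[(c)] $\|P(T)\|\le L$.
\end{enumerate}
We show in turn that the solution of \eqref{eq:ric} is regular with high probability, that a regular profile with small gradient is an approximate equilibrium, and that the iterates converge.

\begin{Lemma}[Regularity with High Probability]\label{lem:regular}
Let $T_0\ge1$, $L\ge C(\sigma\delta)^{-1/\alpha}$ and $\bar\lambda\ge(4LT_0)^\beta$. With the draws of Algorithm~\ref{alg}, the solution of \eqref{eq:ric} is $L$-regular on $[0,T]$ with probability at least $1-\delta$.
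\end{Lemma}

\begin{proof}
For $S\in\{1,2,4,\dots\}$ with $S\le4T_0$, put $\lambda_S=(LS)^{2/\alpha}$. Since $L\ge C$, we have $\det P(0)\le\lambda_S^d$. Suppose that $\det P$ first reaches $e^2\lambda_S^d$ at a time $s\le S$. By \eqref{eq:det}, $s\ge2/C_0$, and on $[s-1/C_0,s]$ we have $e\lambda_S^d\le\det P\le e^2\lambda_S^d$. On this interval, therefore,
\[
\lambda_S<\|P\|\le C\lambda_S^d\le\bar\lambda .
\]
By Theorem~\ref{thm:occupation} and Markov's inequality, this event has probability at most $C\sigma^{-1}L^{-2}S^{-1}$. Outside the union of these events,
\[
\|P(s)\|\le C(2L(1+s))^{2d/\alpha}\le(L(1+s))^\beta\le\bar\lambda\qquad(0\le s\le2T_0),
\]
which gives (a).

For the same values of $S$, the set $\{s\le S:L\sqrt S<\|P(s)\|\le\bar\lambda\}$ has measure greater than $S/2$ with probability at most $C\sigma^{-1}L^{-\alpha}S^{-\alpha/2}$. If none of these events occurs either, then (b) follows by rounding $S$ down to a power of two.

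Finally, $T$ is uniform on $[T_0,2T_0]$ and independent of $\bP$. So $L<\|P(T)\|\le\bar\lambda$ has probability at most $C\sigma^{-1}L^{-\alpha}$. The sum of all these probabilities is at most $C\sigma^{-1}L^{-\alpha}\le\delta$.
\end{proof}

\begin{Lemma}[From One Episode to the Infinite Horizon]\label{lem:verify}
Let $\eps\in(0,1)$ and $I\preceq H_i\preceq2I$. Suppose that the value matrices of a profile $K$ are $L$-regular on $[0,T]$, that $|E(s)|^2\le q\eps/8$ for all $s$, and that $T\ge C(L/\eps)^{6\beta+8}$. Then $K$ is an $\eps$-Nash equilibrium.
\end{Lemma}

\begin{proof}
The value matrices solve \eqref{eq:ric} with $\Delta=E$, so Lemma~\ref{lem:det} applies. Put $\mathcal V_i=\int_0^T\Tr(WP_i)\,ds$. By (b), (c) and the last claim of that lemma,
\begin{equation}\label{eq:lower}
\mathcal V_i\ge\frac{c\sqrt T}{L}\Tr W,\qquad P_i(T)\succeq\frac cLI .
\end{equation}

\noindent{\it Step 1: Stability.}
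Let $\Psi(s)$ be the closed-loop transition matrix over the last $s$ time units of an episode. Along a noise-free trajectory, $x^\top Px$ decreases at rate at least $q|x|^2\ge q\,x^\top Px/\|P\|$. Also $P(0)\succeq I$. By (b),
\[
\|\Psi(s)\|^2\le\|P(s)\|\exp\Big(-q\int_0^s\|P\|^{-1}\,d\tau\Big)\le\|P(s)\|\,e^{-q\sqrt s/(4L)},
\]
where the first inequality holds for all $s\le T$ and the second for $1\le s\le T$. By (a) and (c),
\[
\int_0^T\|\Psi(s)\|^2\,ds\lesssim L^{3\beta+2},\qquad\theta:=\|\Psi(T)\|^2\le\frac{4L^2}{q\sqrt T}\le\frac12 .
\]
Thus the periodic closed loop is exponentially stable. The recursion
\[
\EE|X_{(k+1)T}|^2\le\theta\,\EE|X_{kT}|^2+\Tr W\int_0^T\|\Psi\|^2\,ds
\]
gives $\limsup_k\EE|X_{kT}|^2\lesssim L^{3\beta+2}\Tr W$.

\medskip\noindent{\it Step 2: The cost of following $K$.}
When $u^i=-K_iX$, the last integral in \eqref{eq:cost} vanishes. The expected cost in episode $k$ is then at most $\mathcal V_i+\EE[X_{kT}^\top P_i(T)X_{kT}]$. Using \eqref{eq:lower} and the lower bound on $T$, we get
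\begin{align*}
TJ_i(K)&\le\mathcal V_i+CL^{3\beta+3}\Tr W\le(1+\eps/8)\mathcal V_i,\\
J_i^{\rm tot}(K)&\le x^\top P_i(T)x+2L\theta|x|^2\le(1+\eps/8)\,x^\top P_i(T)x .
\end{align*}

\noindent{\it Step 3: The cost of deviating.}
Consider any deviation and any one episode, and shift time so that the episode starts at $0$. Let $\Gamma$ be the expected running cost of player $i$ in that episode, so that $q\int_0^T\EE|X_t|^2\,dt\le\Gamma$. Put $S=(32L/(q\eps))^2\le T$. By (b), there is an $s\le S$ with
\[
\|P(s)\|\le L\sqrt S,\qquad\EE|X_{T-s}|^2\le\frac{4\Gamma}{qS}.
\]
Then $\EE[X_{T-s}^\top P_i(s)X_{T-s}]\le\eps\Gamma/8$. We also have $\EE\int_0^T|E_iX_t|^2\,dt\le\eps\Gamma/8$. Applying \eqref{eq:cost} at $t=T-s$ gives
\[
(1+\eps/4)\Gamma\ge\EE[X_0^\top P_i(T)X_0]+\mathcal V_i-\int_0^S\Tr(WP_i)\,d\tau .
\]
By (a), the last integral is at most $C(L/\eps)^{3\beta+2}\Tr W$, which is at most $\eps\mathcal V_i/8$ by \eqref{eq:lower}. Using this in every episode for the average cost, and in the first episode for the total cost, we find
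\[
(1+\eps/4)\,TJ_i(u^i,K_{-i})\ge(1-\eps/8)\mathcal V_i,\qquad
(1+\eps/4)\,J_i^{\rm tot}(u^i,K_{-i})\ge x^\top P_i(T)x .
\]
Compare with Step 2, noting that $(1+\eps/8)(1+\eps/4)\le(1+\eps)(1-\eps/8)$.
\end{proof}

\begin{Lemma}[Contraction]\label{lem:contract}
Let $\bP^*$ solve \eqref{eq:ric}, and let $K^*=G^*+\Delta$. Suppose that $\kappa\ge1$, and that $\|P^*\|\le\kappa$ and $|K_i^*|\le\kappa$ on $[0,T]$ for all $i$. Then the iterates of Algorithm~\ref{alg} and their value matrices satisfy
\[
\sup_{s\le T}\Big(|K^{(n)}-K^*|+\sum_i\|P_i^{(n)}-P_i^*\|\Big)\le C\kappa\,e^{C\kappa T}(1-\eta/2)^n .
\]
\end{Lemma}

\begin{proof}
Let $K$ be any profile with $|K_i|\le\kappa$, let $P_i$ be its value matrices, and put $e=K-K^*$. By \eqref{eq:lyap}, the difference $N_i=P_i-P_i^*$ vanishes at $s=0$ and satisfies
\[
N_i'=F^\top N_i+N_iF-e^\top B^\top P_i^*-P_i^*Be+K_i^\top K_i-(K_i^*)^\top K_i^* .
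\]
Since $\|F\|\lesssim\kappa$, it follows that
\begin{equation}\label{eq:volterra}
\|N_i(s)\|\le C\kappa\int_0^se^{C\kappa(s-\tau)}|e(\tau)|\,d\tau .
\end{equation}
The update is $K_i\mapsto\Pi_\kappa\big((1-\eta)K_i+\eta(B_i^\top P_i+\Delta_i)\big)$, and it fixes $K^*$. The projection is nonexpansive, so the error after the update is at most $(1-\eta)|e(s)|+C\eta\max_i\|N_i(s)\|$.

Use the norm $\sup_s\exp(-\omega s)|e(s)|$, with $\omega=C\kappa$ large enough. By \eqref{eq:volterra}, the update multiplies the error in this norm by at most $1-\eta+\eta/2$. The initial error is $O(\kappa)$. Removing the weight and applying \eqref{eq:volterra} once more proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L=C(\sigma\delta)^{-1/\alpha}$ as in Lemma~\ref{lem:regular}, where $\sigma^2=q\eps/32$. If $p$ is large enough in terms of $d$, the hypotheses give
\[
T_0\ge C(2L/\eps)^{6\beta+8},\qquad\bar\lambda\ge(4LT_0)^\beta,\qquad\kappa\ge C(3LT_0)^\beta .
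\]
With probability at least $1-\delta$, the solution $\bP^*$ of \eqref{eq:ric} is $L$-regular on $[0,T]$. On this event, property (a) shows that Lemma~\ref{lem:contract} applies. For $n\ge\kappa T_0^2/\eta$, the error in that lemma is at most
\[
C\kappa\exp\big(2C\kappa T_0-\kappa T_0^2/2\big)\le c\,\sigma,
\]
where $c$ can be made as small as we need by increasing $p$. Since $K_i^*-B_i^\top P_i^*=\Delta_i$ and $|\Delta|\le\sigma$, we get $|E^{(n)}|\le2\sigma=\sqrt{q\eps/8}$. Since $\|P^*\|\ge c$, we also get $\|P^{(n)}\|\le2\|P^*\|$, so $\bP^{(n)}$ is $2L$-regular. Lemma~\ref{lem:verify} completes the proof.
\end{proof}

\section{Effect of the Perturbation}\label{sec:example}

We finish with an explicit game in which both theorems fail if the random choices of $H$ and $\Delta$ are removed. In this section, constants may depend on $W$ but not on $T$.

\paragraph{Set-up.}
Take $N=3$, $d=2$, $R_i=1$, and
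\[
A=\begin{bmatrix}5/4&0\\0&0\end{bmatrix},\quad
B_1=B_2=\begin{bmatrix}1\\0\end{bmatrix},\quad
B_3=\begin{bmatrix}0\\1/4\end{bmatrix},\quad
Q_{1,2}=\begin{bmatrix}1/2&\pm1/4\\\pm1/4&1/2\end{bmatrix},\quad Q_3=\frac1{16}I .
\]
Assumptions~\ref{ass:cost} and \ref{ass:ctrl} hold. With $\Delta=0$ and $H_i=I$, substitution shows that \eqref{eq:ric} is solved by
\[
P_{1,2}=\begin{bmatrix}1&\pm y\\\pm y&v\end{bmatrix},\qquad P_3=\diag(v_3,1),\qquad F=\diag\Big(-\frac34,-\frac1{16}\Big),
\]
where $y'=\frac3{16}y+\frac14$, $v'=-\frac18v+\frac12+y^2$ and $v_3'=-\frac32v_3+\frac1{16}$. The gains are
\[
K_1=(1,y),\qquad K_2=(1,-y),\qquad K_3=(0,1/4),\qquad y(s)=\tfrac43\big(e^{3s/16}-1\big).
\]
Players 1 and 2 respond to the second coordinate with exponentially large controls that cancel exactly. Player 3 controls that coordinate but has no reason to intervene. By \eqref{eq:cost}, this profile is an exact Nash equilibrium of the episode. By Lemma~\ref{lem:contract}, the unperturbed method converges to it whenever $\kappa$ is large enough.

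\begin{Proposition}[Failure without the Perturbation]
For every $W\succ0$ there is an $\eps_0>0$ such that, for all sufficiently large $T$, player 1 can reduce its average cost under this periodic profile by a fraction at least $\eps_0$.
\end{Proposition}

\begin{proof}
Let $X=(X^1,X^2)$ and $u^1$ be the state and the control of player 1 under the profile, and put $\bar y=y(T)$. Since $F$ is constant and stable, $X$ is an Ornstein--Uhlenbeck process that does not depend on $T$, and its second moments are bounded. For large $T$, player 1 therefore pays at most $C\bar y^2$ per episode.

For a small $\theta>0$ define the adapted process
\[
\zeta_t=-\theta\bar y\sum_{k\ge1}X^2_{kT-1}\,(1-|t-kT|)_+ ,
\]
and let player 1 use $u^1+\dot\zeta-\zeta/4$. Against the feedback of the others, this adds $\zeta$ to $X^1$ and leaves $X^2$ unchanged. On $[kT,kT+1]$ we have
\[
u^1_t=-X^1_t-y\,X^2_t\ \text{ with }\ y\ge\bar y/2,\qquad
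\dot\zeta_t-\zeta_t/4=\theta\bar y\,X^2_{kT-1}\Big(1+\frac{1-(t-kT)}4\Big).
\]
Moreover, $\EE[X^2_tX^2_{kT-1}]\ge c$ on this interval for large $k$. On $[kT-1,kT]$ the gain $y$ is bounded by $y(1)$. Expanding the quadratic cost, the change per episode for large $k$ is at most
\[
-c\,\theta\bar y^2+C\theta\bar y+C\theta^2\bar y^2 .
\]
Fix $\theta$ small. For large $T$ the saving is then at least a constant multiple of $\bar y^2$.
\end{proof}

No amount of additive state noise repairs this failure. By Theorem~\ref{thm:main}, random terminal weights together with an arbitrarily small perturbation of the gains do.

\end{document}
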